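\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

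\begin{document}

\title{Vortices and Boojums under Oblique Anchoring\\ of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Ginzburg--Landau model of a thin nematic film with weak oblique anchoring introduced by Alama, Bronsard and Golovaty. For every oblique angle, every diverging anchoring strength and every bounded $C^2$ domain, we compute the minimal energy up to $o(1)$ and determine the type, number and location of the defects. For angles below $\pi/2$, neither light nor heavy boojums contain zeros, and both have a monotone layer profile. At the critical strength, interior vortices turn into boojum pairs at a sequence of sharp thresholds. For angles below $\pi/2$, every monotone sequence of thresholds occurs for suitable data. In the disc with the Landau--de Gennes data of degree two, a vortex and a boojum pair coexist on a nonempty interval of strengths, whatever the angle.
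\end{abstract}

\section{Introduction}

This paper concerns the competition between interior and boundary defects in a planar model of a nematic film, derived from the Landau--de Gennes theory by Alama, Bronsard and Golovaty \cite{ABG}. The wall of the sample favors two directions, placed symmetrically about a reference field. The winding imposed by the wall can be absorbed by interior vortices, or by boundary defects of fractional degree, called boojums, at which the order parameter switches between the two directions.

Let $\Om\subset\R^2\simeq\C$ be a bounded connected open set, not necessarily simply connected. Its boundary $\Gamma$ is of class $C^2$ and is oriented with $\Om$ on the left. Let $g\in C^1(\Gamma;\mathbb S^1)$ have total degree $\DD\ge1$, and let $\alpha\in(0,\frac\pi2]$. Negative degrees and obtuse angles reduce to these by conjugation and by $g\mapsto-g$. The energy of $u\in H^1(\Om;\C)$ is
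\begin{equation}\label{E}
E_\eps(u)=\int_\Om\Big(\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\eps^2}\Big)dx+\frac\Upsilon2\int_\Gamma W(u\bar g)\,ds,
\end{equation}
where
\[
W(v)=\tfrac12(|v|^2-1)^2+(\re v-\cos\alpha)^2
\]
vanishes exactly on $Z=\{e^{i\alpha},e^{-i\alpha}\}$. Set
\[
a=\frac\alpha\pi,\qquad b=1-a,\qquad C_\alpha=a^2+b^2\ge\frac12 .
\]

The main theorem of \cite{ABG} treats simply connected $\Om$, $\alpha<\frac\pi2$ and $\Upsilon=\eps^{-s}$ with $0<s\le1$. It shows that minimizers have $\DD$ interior vortices if $s>1/(2C_\alpha)$, and $\DD$ pairs of boojums if $s<1/(2C_\alpha)$. The critical exponent is left open there. The authors suggest that the two kinds of defect may then coexist, depending on $\Om$ and $g$, and that a crossover should appear when a coefficient in $\Upsilon$ is varied. Their Renormalized Energy is derived only formally.

Here we allow any sequence of parameters with
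\begin{equation}\label{regime}
\eps\to0,\qquad \Upsilon=\Upsilon(\eps)\to\infty,\qquad \eps\Upsilon\to\kappa\in[0,\infty].
\end{equation}
The last condition always holds along a subsequence. If $\Upsilon$ stays bounded then so does the minimal energy, and no defects form. We write $\delta=\max\{\eps,1/\Upsilon\}$.

To state the result we need some notation. A defect is a vortex ($v$), a light boojum ($l$) or a heavy boojum ($h$). Each type has a charge $q$, a model phase $\Theta$ in the polar angle $\theta$, an energy coefficient $\lambda$ and a core size $\eta$:
\[
\begin{array}{c|cccc}
 & q&\Theta&\lambda&\eta\\ \hline
v&1&\theta&\pi&\eps\\
l&a&2a\theta-\alpha&2\pi a^2&\delta\\
h&b&2b\theta+\alpha&2\pi b^2&\delta
\end{array}
\]
Near $x\in\Om$ we let $\BB_r$ be the disc $\{|\xi|<r\}$ and put $u^x(\xi)=u(x+\xi)$. Near $x\in\Gamma$ we let $\BB_r$ be the upper half-disc and put $u^x=(u\bar g)\circ\Phi_x$. Here $g$ is extended by the nearest point projection, and $\Phi_x$ maps each small semicircle $|\xi|=r$ onto the arc $\partial B_r(x)\cap\Om$, counterclockwise and at constant speed. Since $\Gamma$ is $C^2$, the differential $D\Phi_x$ equals a rotation up to $O(|\xi|)$, uniformly in $x$.

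For $0\le m\le\DD$, let $\cA_m$ be the class of maps $u\in H^1_\loc(\overline\Om\setminus\Sigma;\mathbb S^1)$ with the following properties.
\begin{itemize}
\item $u\bar g\in Z$ a.e.\ on $\Gamma$.
\item The finite set $\Sigma=\{x_j\}$ consists of $\DD-m$ vortices in $\Om$, and of $m$ light and $m$ heavy boojums on $\Gamma$.
\item Near the origin $u^{x_j}=e^{i(\Theta_j+\psi_j)}$ with $\psi_j\in H^1$. For a boojum, $\psi_j=0$ on the real axis.
\end{itemize}
Light and heavy boojums then alternate along each component of $\Gamma$. The Renormalized Energy and its infimum are
\[
\cW(u)=\lim_{\sigma\to0}\Big(\frac12\int_{\Om\setminus\bigcup B_\sigma(x_j)}|\nabla u|^2-\sum_j\lambda_j|\ln\sigma|\Big),\qquad w_m=\inf_{\cA_m}\cW .
\]
For simply connected domains an explicit formula is given in \eqref{Wformula}.

The core functional of a vortex is $\cE(v;A)=\int_A\frac12|\nabla v|^2+\frac14(1-|v|^2)^2$. That of a boojum is
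\[
\cE(v;A)=\int_A\Big(\frac12|\nabla v|^2+\frac{(1-|v|^2)^2}{4\min\{\kappa,1\}^2}\Big)+\frac{\max\{\kappa,1\}}2\int_{\overline A\cap\R}W(v).
\]
An infinite coefficient is read as a constraint, and $0\cdot\infty=0$. For each type, the core energy is
\begin{equation}\label{core}
Q_\bullet=\inf\big\{\cE(v;\BB_L)-\lambda_\bullet\ln L:\ L>0,\ v=e^{i\Theta_\bullet}\text{ on }|\xi|=L\big\}.
\end{equation}
Thus $Q_v$ is the constant of Bethuel, Brezis and H\'elein \cite{BBH2}. Put $Q=Q_l+Q_h$, evaluated at $\kappa$ if $\alpha=\frac\pi2$, and at $0$ if $\alpha<\frac\pi2$. Finally, set
\[
\mathsf E_m=(\DD-m)\big(\pi|\ln\eps|+Q_v\big)+m\big(2\pi C_\alpha|\ln\delta|+Q\big)+w_m .
\]
We will see that all these constants are finite, except that $Q=+\infty$ when $\alpha=\frac\pi2$ and $\kappa=\infty$.

\begin{theorem}\label{main}
Assume \eqref{regime}, and let $u_\eps$ minimize $E_\eps$.
\begin{itemize}
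\item[(a)] $E_\eps(u_\eps)=\min_{0\le m\le\DD}\mathsf E_m+o(1)$.
\item[(b)] Along a subsequence, there are $m$ and $u_*\in\cA_m$ with $\mathsf E_m=\min_k\mathsf E_k+o(1)$ and $\cW(u_*)=w_m$, such that
\[
u_\eps\to u_*\quad\text{in } H^1_\loc\cap C^0_\loc(\overline\Om\setminus\Sigma)\ \text{ and in } C^\infty_\loc(\Om\setminus\Sigma).
\]
If $\alpha<\frac\pi2$ and $m\ge1$, then $\kappa=0$.
\item[(c)] If $\kappa=0$, then $|u_\eps|\to1$ locally uniformly on $\overline\Om$ minus the vortices, including at the boojums. For each boojum $x_j$, light or heavy, there are points $x_{j,\eps}\to x_j$ on $\Gamma$ such that $u_\eps^{x_{j,\eps}}(\xi/\Upsilon)\to e^{i\phi(\xi)}$ in $H^1_\loc\cap C^0_\loc(\overline{\R^2_+})$. Here $\phi$ is the bounded solution, unique up to translation, of
\begin{equation}\label{layer}
\Delta\phi=0\ \text{ in }\R^2_+,\qquad \partial_\nu\phi=(\cos\phi-\cos\alpha)\sin\phi\ \text{ on }\R,
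\end{equation}
which decreases along $\R$ from $\Theta_j(\pi)$ to $\Theta_j(0)$.
\end{itemize}
\end{theorem}

In particular $m=\DD$ if $2C_\alpha|\ln\delta|-|\ln\eps|\to-\infty$, and $m=0$ if this quantity tends to $+\infty$. This contains the dichotomy of \cite{ABG}. Convergence in $C^1$ up to $\Gamma$, which is included in the statement there, fails when boojums are present; see Remark~\ref{noC1}. The proof applies to all maps whose energy is within $O(1)$ of the minimum, and Propositions~\ref{upper} and~\ref{lower} form a second order $\Gamma$-expansion.

At the critical exponent we obtain sharp thresholds. Let $\hat w$ be the largest convex minorant of the finite sequence $(w_m)$.

\begin{theorem}\label{critical}
Let $\Upsilon=K\eps^{-1/(2C_\alpha)}$. There are numbers
\[
\infty=K_0>K_1\ge\dots\ge K_\DD>K_{\DD+1}=0
\]
such that, for $K_{m+1}<K<K_m$, every limit of minimizers has exactly $m$ boojum pairs and $\DD-m$ vortices. They are given by $t(K_m)=\hat w_{m-1}-\hat w_m$, where $t:(0,\infty)\to\R$ is an increasing homeomorphism depending only on $\alpha$. For $\alpha<\frac\pi2$,
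\[
t(K)=2\pi C_\alpha\ln K+Q-Q_v.
\]
A value $m$ with $w_m>\hat w_m$ occurs for no $K$.
\end{theorem}

At a threshold itself several values of $m$ tie up to $o(1)$, and we do not decide between them. The next theorem shows that the thresholds obey no general constraint other than their ordering.

\begin{theorem}\label{examples}
\begin{itemize}
\item[(a)] Let $\alpha<\frac\pi2$, let $\Om$ be simply connected, and let $K_1\ge\dots\ge K_\DD>0$ be arbitrary. Then some dilate of $\Om$ carries boundary data $g$ of degree $\DD$ with exactly these thresholds, and with $w_m>\hat w_m$ whenever $K_m=K_{m+1}$. Moreover, every subset of $\{0,\dots,\DD\}$ containing $0$ and $\DD$ is, for some $g$ on $\Gamma$ itself, the set of values of $m$ that occur as $K$ varies.
\item[(b)] Let $\Om$ be the unit disc, $g=e^{i\DD\theta}$ and $\alpha\in(0,\frac\pi2]$. Whenever $m=\DD$ in Theorem~\ref{main}, the boojums form a regular $2\DD$-gon. If $\DD=2$, then $K_2<K_1$. Thus one vortex coexists with one boojum pair for all $K\in(K_2,K_1)$.
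\end{itemize}
\end{theorem}

The case $\DD=2$ in (b) is the one arising from the Landau--de Gennes theory. The regular polygon was observed numerically in \cite{ABG} for $\DD=1,2$.

Several earlier works are closely related. For the one-well anchoring $|u-g|^2$, Alama, Bronsard and Galv\~ao-Sousa \cite{ABGS} showed that, at the critical exponent, defects lie on the boundary for small $K$ and in the interior for large $K$. For \eqref{E} with $s<1/(2C_\alpha)$, Alama, Bronsard and Mironescu \cite{ABM} described the light boojums at fine scale. Part (c) of Theorem~\ref{main} adds the heavy ones and the critical regime. Boundary vortices under tangential anchoring were studied by Moser \cite{Moser}, Kurzke \cite{Ku}, and Alama, Bronsard and van Brussel \cite{ABvB}. Ignat and Kurzke \cite{IK} proved a second order $\Gamma$-expansion for that problem when $\ln\Upsilon\ll|\ln\eps|$, a regime without interior vortices. Cabr\'e, C\'onsul and Kurzke \cite{CCK} recently obtained one for scalar two-well boundary reactions.

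Our lower bound rests on the ball construction of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}, which \cite{ABG} also uses. From \cite{SS} we borrow the device of keeping half of the modulus energy in reserve. The passage to second order is in the spirit of \cite{AP}, and we treat $\cW$ as a function of the limiting map, as in \cite{GMM}. The construction here runs in two periods, below and above the scale $\delta$, and uses no Euler--Lagrange equation. Theorem~\ref{examples}(a) comes from a reduction of $\cW$ to a finite ferromagnetic spin system.

Section~\ref{s:upper} contains the upper bound. In Sections~\ref{s:class} and~\ref{s:isolate} we classify and isolate the defects, and in Section~\ref{s:lower} we prove the matching lower bound. Theorems~\ref{main} and~\ref{critical} follow in Section~\ref{s:main}. Section~\ref{s:ren} computes the Renormalized Energy, and Section~\ref{s:ex} proves Theorem~\ref{examples}. Throughout, $c$ and $C$ are positive constants independent of $\eps$.

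\section{Upper bounds}\label{s:upper}

Let $u$ be $\mathbb S^1$-valued, with $u^x=e^{i(\Theta+\psi)}$ on $\BB_R\setminus\BB_\sigma$. Assume that $\psi$ is single-valued, and that it vanishes on the real axis if $x\in\Gamma$. Then $\int\nabla\Theta\cdot\nabla\psi=0$. The chart and the factor $\bar g$ change the energy density by $O(|\xi|^{-1}+|\xi||\nabla\psi|^2)$. Therefore
\begin{equation}\label{local}
\frac12\int_{\Om\cap B_R(x)\setminus B_\sigma(x)}|\nabla u|^2=\lambda\ln\frac R\sigma+\Big(\frac12+O(R)\Big)\int_{\BB_R\setminus\BB_\sigma}|\nabla\psi|^2+O(R).
\end{equation}
It follows that the limit defining $\cW$ exists, and that it is continuous under $H^1$ perturbations of the phase.

Each class $\cA_m$ is nonempty. To see this, place $2m$ alternating boojums on one component of $\Gamma$ and $\DD-m$ vortices in $\Om$. Use the model maps near these points, and $ge^{\pm i\alpha}$ on the rest of $\Gamma$. The resulting data on the boundary of the perforated domain have total degree zero, so they extend.

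Write
\[
\Lambda_m=\pi(\DD-m)|\ln\eps|+2\pi C_\alpha m|\ln\delta|,\qquad \Lambda=\min_m\Lambda_m=\min\{\Lambda_0,\Lambda_\DD\}.
\]

\begin{proposition}\label{upper}
Let $u\in\cA_m$, and assume $\kappa<\infty$ if $m\ge1$. There are $u_\eps\to u$ in $L^2(\Om)$ with
\[
\limsup\big(E_\eps(u_\eps)-\Lambda_m\big)\le\cW(u)+\sum_jQ_j .
\]
In all cases, $\min E_\eps\le\Lambda+C\le C|\ln\delta|$.
\end{proposition}

\begin{proof}
Points have zero capacity. So by \eqref{local} and a diagonal argument we may assume that each $\psi_j$ vanishes near the origin. Choose competitors $(L_j,v_j)$ in \eqref{core}, and replace $u^{x_j}$ on $\BB_{L_j\eta_j}$ by $v_j(\xi/\eta_j)$. Since $\eps/\delta\to\min\{\kappa,1\}$ and $\delta\Upsilon\to\max\{\kappa,1\}$, the new map has energy
\[
\cW(u)+\sum_j\Big(\lambda_j\ln\frac1{L_j\eta_j}+\cE(v_j;\BB_{L_j})\Big)+o(1).
\]
As $\sum\lambda_j|\ln\eta_j|=\Lambda_m$, the first claim follows by another diagonal argument.

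The competitor $e^{i|\xi|\Theta}$ on $\BB_1$ shows that $Q_l,Q_h<\infty$ when $\kappa<\infty$. For the last claim we take $m=0$ and $m=\DD$. If $\kappa=\infty$, then $\delta=\eps$ and $\Lambda=\Lambda_0$, so $m=0$ suffices.
\end{proof}

\section{Classifying the defects}\label{s:class}

In this section and the next, $u\in C^\infty(\overline\Om;\C)$. The wells of $W$ are nondegenerate: $W\ge c\dist(\cdot,Z)^2$ on $\C$, and $W\le C\dist(\cdot,Z)^2$ near $Z$. Define the bad set $\cS=\cS_1\cup\cS_2$ by
\[
\cS_1=\{x\in\overline\Om:|u|\le\tfrac12\},\qquad \cS_2=\{x\in\Gamma:\dist(u\bar g,Z)\ge\tfrac12\sin\alpha\}.
\]
We use closed discs of radius at most a small fixed $r_0$. An \emph{interior disc} is contained in $\Om$, and a \emph{boundary disc} is centered on $\Gamma$. A \emph{family} is a finite set of disjoint discs of these two kinds. It \emph{covers} a set if their interiors do.

Suppose that $\partial B$ misses $\cS$. If $B$ is an interior disc on which $u$ has degree $d$, we define its \emph{index} to be $(n_l,n_h)=(d,d)$, and its \emph{rate} to be $\lambda(B)=\pi d^2$.

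If $B$ is a boundary disc, follow $u\bar g$ counterclockwise along $\partial B\cap\overline\Om$. Complete this path at both ends by the segments to the nearest points of $Z$. Its argument then moves between two points of $\pm\alpha+2\pi\ZZ$, a set whose gaps have lengths $2\pi a$ and $2\pi b$ in alternation. Let $n_l$ be the signed number of gaps crossed that are congruent to $(-\alpha,\alpha)$, and $n_h$ the signed number of the others. These two integers never have opposite signs, and the argument changes by $2\pi(an_l+bn_h)$. We define the index to be $(n_l,n_h)$, and the rate by
\begin{equation}\label{rate}
\lambda(B)=2\pi(an_l+bn_h)^2\ \ge\ \lambda_l|n_l|+\lambda_h|n_h| .
\end{equation}
Equality holds exactly when $|n_l|+|n_h|\le1$.

A disc is \emph{charged} if its index is nonzero. It is \emph{elementary} if it is an interior disc of index $(1,1)$, or a boundary disc of index $(1,0)$ or $(0,1)$. These three cases correspond to the types $v,l,h$.

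\begin{lemma}\label{additive}
Let a family cover $\cS$. Its indices sum to $(\DD,\DD)$. If $B$ is an interior or boundary disc whose boundary misses the discs of the family, then the index of $B$ is the sum of the indices of the discs it contains.
\end{lemma}

\begin{proof}
On each arc of $\Gamma$ outside the discs, $u\bar g$ stays near a single point of $Z$. Apply Stokes' theorem to the closed form $d\arg u$ on $\Om$, or on $B\cap\Om$, with the discs removed. This gives both claims for the quantity $an_l+bn_h$, with total $\DD$.

For a boundary disc, $n_l-n_h$ is half the change of $\sgn\operatorname{Im}(u\bar g)$ between the ends of its arc. These changes telescope along $\Gamma$, with total $0$. The two quantities together determine the index.
\end{proof}

Split $E_\eps=\cG+\cP$, regarded as measures on $\overline\Om$. Here $\cG$ has density $\frac12|u|^2|\nabla(u/|u|)|^2$, and $\cP$ is the rest. For a disc $B$ of radius $r$, put
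\begin{align*}
\fg(B)&=\frac r2\int_{\partial B\cap\Om}|u|^2\Big|\nabla\frac u{|u|}\Big|^2,\\
\fp(B)&=r\int_{\partial B\cap\Om}\Big(\frac12|\nabla|u||^2+\frac{(1-|u|^2)^2}{4\eps^2}\Big)+\frac{r\Upsilon}2\sum_{\partial B\cap\Gamma}W(u\bar g).
\end{align*}
On an annulus, $\cG\ge\int\fg\,dr/r$ and $\cP\ge\int\fp\,dr/r$. Fix $M=2\pi\DD$.

\begin{lemma}\label{circle}
Let $B$ be a charged disc of radius $r$. Let $\eta=\eps$ if $B$ is an interior disc, and $\eta=\delta$ otherwise. Then $\fg(B)\ge c$ and
\begin{equation}\label{circ}
\fg(B)+\tfrac12\fp(B)\ge\min\{\lambda(B),M\}-C\big(\sqrt{\eta/r}+r\big).
\end{equation}
\end{lemma}

\begin{proof}
We treat a boundary disc; the other case is simpler. The arc $A=\partial B\cap\Om$ has length $\pi r(1+O(r))$. On it $|u|\ge\frac12$, and $\arg u$ changes by at least $\alpha-Cr$ in absolute value. The first claim follows from the Cauchy--Schwarz inequality.

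For the second we may assume $\fp\le2M$ and $r\ge\eta$. Then
\begin{equation}\label{modulus}
\max_A(1-|u|)^2\le\frac1{|A|}\int_A(1-|u|)^2+2\int_A|1-|u||\,|\nabla|u||\le C\,\frac\eps r .
\end{equation}
At the two endpoints, $\dist(u\bar g,Z)^2\le C/(r\Upsilon)\le C\delta/r$. Hence $\arg u$ changes along $A$ by at least $2\pi|an_l+bn_h|-C(\sqrt{\delta/r}+r)$. Now Cauchy--Schwarz and \eqref{modulus} give \eqref{circ}.
\end{proof}

\section{Isolating the defects}\label{s:isolate}

We first arrange that merging discs along a curved boundary loses nothing. Let $2c_\Gamma>0$ bound the Hessian of the signed distance near $\Gamma$. Define the \emph{size} of a disc of radius $r$ to be $2r$ if it is centered in $\Om$, and $c_\Gamma^{-1}\ln(1+c_\Gamma r)$ if it is centered on $\Gamma$.

\begin{lemma}\label{merge}
There is $\ell_0>0$ with the following property. Any finite collection of discs centered in $\overline\Om$, of total size at most $\ell_0$, can be merged into a family in which the size of each disc is the sum of the sizes of the original discs that it contains.
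\end{lemma}

\begin{proof}
A boundary disc of size $\ell$ has radius $R(\ell)=(e^{c_\Gamma\ell}-1)/c_\Gamma$, and $R'\ge1$. So a disc centered in $\Om$ which meets $\Gamma$ lies in a boundary disc of the same size. Likewise, a boundary disc can absorb an interior disc that it meets, keeping its center and adding the sizes. Two intersecting interior discs lie in one disc whose radius is the sum of theirs.

Finally, let $B_{r_1}(x_1)$ and $B_{r_2}(x_2)$ be intersecting boundary discs. Both lie in $B_{r_1+r_2}(x_0)$, where $x_0=(r_1x_1+r_2x_2)/(r_1+r_2)$. The signed distance vanishes at $x_1$ and $x_2$, so $\dist(x_0,\Gamma)\le c_\Gamma r_1r_2$. Both discs therefore lie in a boundary disc of radius $r=r_1+r_2+c_\Gamma r_1r_2$, and $1+c_\Gamma r=(1+c_\Gamma r_1)(1+c_\Gamma r_2)$.

After finitely many such operations we reach a family.
\end{proof}

To \emph{grow} a family for time $t$ means to multiply all sizes by $e^t$, continuously in $t$ and with fixed centers, merging at each contact. Since $R$ is convex, $\dot r\ge r$ for every disc. Thus the region swept during a period of growth satisfies
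\begin{equation}\label{sweep}
\cG+\tfrac12\cP\ \ge\ \int\sum_B\big(\fg(B)+\tfrac12\fp(B)\big)\,dt .
\end{equation}

\begin{proposition}\label{structure}
Let $u_\eps\in C^\infty(\overline\Om;\C)$ satisfy $E_\eps(u_\eps)\le\Lambda+C$. Along a subsequence, $E_\eps(u_\eps)\ge\Lambda-C$, and there are $m$, $\sigma_0>0$ and points $x_{j,\eps}$ with the following properties. There are $\DD-m$ points of type $v$ in $\Om$, and $m$ points of each of the types $l,h$ on $\Gamma$. Moreover:
\begin{itemize}
\item[(i)] $\Lambda_m\le\Lambda+C$.
\item[(ii)] The discs $B_{\sigma_0}(x_{j,\eps})$ are disjoint, and those of type $v$ lie in $\Om$.
\item[(iii)] For all $r\in(0,\sigma_0)$ outside a set of measure at most $C\eta_j$, the circle $\partial B_r(x_{j,\eps})$ misses $\cS$ and bounds an elementary disc of the type of $x_{j,\eps}$.
\end{itemize}
\end{proposition}

\begin{proof}
We write $u=u_\eps$ and $P=\cP(\overline\Om)$.

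\medskip\noindent\emph{Step 1: Initial covers.}
By the coarea formula, there is $\tau\in(\frac12,\frac34)$, a regular value of $|u|$ and of its restriction to $\Gamma$, such that $\{|u|=\tau\}\cap\Om$ has length at most $C\eps P$. The area of $\{|u|\le\tau\}$ is at most $C\eps^2P$. By the trace inequality in $BV(\Om)$, the part of this set on $\Gamma$ also has length at most $C\eps P$. The set has finitely many components, and the diameter of each is at most its perimeter. So $\cS_1$ is covered by a family of total size at most $C\eps P$.

The compact set $\cS_2$ has length at most $CP/\Upsilon$. It is therefore covered by boundary discs of total size between $\delta$ and $C\delta(1+P)$.

\medskip\noindent\emph{Step 2: Growth below the scale $\delta$.}
Start with the family covering $\cS_1$. In this step only interior discs count as charged.

Grow the family for unit time, and let $X_1$ be the final number of charged discs. This number does not increase during growth, so by Lemma~\ref{circle} the swept region has energy $\cG\ge cX_1$. Now add $\eps$ to the size of each charged disc, and merge. Then grow for the time $T_1=\ln(\delta/\eps)$; we call this the \emph{first period}. At time $t$ of this period, every charged disc contains one of the enlarged discs, so its size is at least $\eps e^t$.

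\medskip\noindent\emph{Step 3: Growth above the scale $\delta$.}
Add the discs covering $\cS_2$, and merge. From now on every disc has an index. Grow for unit time, and let $X_2$ be the final number of charged discs. The swept region has $\cG\ge cX_2$. Add $\delta$ to the size of each charged disc, and merge.

Put $X=1+P+X_1+X_2$. Then $X\le C|\ln\delta|$, and the total size lies between $\delta$ and $C\delta X=o(1)$. Grow until the total size is $\ell_0$. This \emph{second period} has length $T_2$, with
\[
|\ln\delta|-\ln X-C\le T_2\le|\ln\delta|+C .
\]
At time $t$ of this period, every charged disc has size at least $\delta e^t$.

\medskip\noindent\emph{Step 4: The lower bound.}
Let $\lambda^i(t)$ be the sum of the rates of the charged discs at time $t$ of period $i$. Every charged disc has rate at least $\lambda_l$. So a bounded number of discs suffices to reach the value $\min\{\lambda^i(t),M\}$, and we apply \eqref{circ} to these only. The errors are $O(e^{-t/2}+e^{t-T_i})$, and their integral is bounded. The four swept regions are disjoint, and \eqref{sweep} uses only half of $\cP$. Hence
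\begin{equation}\label{LB1}
E_\eps(u)\ge cX+\sum_{i=1,2}\int_0^{T_i}\min\{\lambda^i(t),M\}\,dt-C .
\end{equation}

Let $N$ be the sum of $|d|$ over the interior discs. It never increases during the construction. Let $k$ be the smaller of $\DD$ and the value of $N$ at the start of the second period, and put $m=\DD-k$. Then $\lambda^1\ge\pi k$.

In the second period, let $d_*$ be the total degree of the interior discs. By \eqref{rate} and Lemma~\ref{additive},
\begin{equation}\label{LB2}
\lambda^2\ge\pi N+2\pi C_\alpha|\DD-d_*|\ge\pi k+2\pi C_\alpha m=:\lambda_* .
\end{equation}
For the last inequality, note that $k=\DD$ if $N\ge\DD$. If $N<\DD$, then $d_*\le N\le k$, and we use $2C_\alpha\ge1$.

Call a time \emph{good} if $\lambda^1=\pi k$ or $\lambda^2=\lambda_*$, according to the period. The sums of rates take only finitely many values below $M$, and $\lambda_*<M$. Also $\pi kT_1+\lambda_*|\ln\delta|=\Lambda_m$. Thus \eqref{LB1} gives
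\[
E_\eps(u)\ge\Lambda_m+cX-C\ln X+c\,|\{\text{times that are not good}\}|-C .
\]
Since $\Lambda_m\ge\Lambda$, we conclude that $E_\eps(u)\ge\Lambda-C$, that (i) holds, that $X\le C$, and that the times which are not good have bounded measure.

\medskip\noindent\emph{Step 5: Separation.}
Choose good times $t_2\le C$ and $t_3\ge T_2-C$ in the second period. At a good time equality holds throughout \eqref{LB2}. This forces $d_*=N\le\DD$, and makes every charged disc elementary. If $\alpha<\frac\pi2$, it also forces $N=k$. If $\alpha=\frac\pi2$, we redefine $k$ as the value of $N$ at time $t_2$. Step 4 remains valid with this $k$, because then $\lambda_*=\pi\DD$ for every $k$.

So at time $t_2$ there are $k$ charged discs of type $v$, and $m$ of each of the types $l,h$. The total size at that time is $O(\delta)$.

The charged discs at time $t_3$ are elementary too. By additivity of the index, each contains exactly one charged disc from time $t_2$, of the same type. Take any point of a charged disc at time $t_2$. Its distance to the complement of the disc containing it grows at speed at least $c\delta e^t$, and does not decrease at mergers. At time $t_3$ this distance is therefore at least $c\delta(e^{t_3}-e^{t_2})$, which exceeds a constant $\sigma_0>0$.

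Thus (ii) holds for any choice of points $x_{j,\eps}$ in the charged discs at time $t_2$. We take their centers. A circle $\partial B_r(x_{j,\eps})$ with $r<\sigma_0$ which misses the family at time $t_2$ encloses exactly one charged disc. This proves (iii) for boojums. It also proves (iii) for vortices if $T_1$ is bounded.

If instead $T_1\to\infty$, choose a good time $t_1\le C$ in the first period. The total size is then $O(\eps)$, and there are exactly $k$ charged discs, of degrees $\pm1$. Each of the $k$ discs of type $v$ at time $t_2$ contains at least one of them. So it contains exactly one, and that one has degree $1$. We take its center as $x_{j,\eps}$, and use the family at time $t_1$ to obtain (iii).
\end{proof}

\section{Energy lower bound for defects}\label{s:lower}

\begin{proposition}\label{lower}
Let $u_\eps\in H^1(\Om;\C)$ satisfy $E_\eps(u_\eps)\le\Lambda+C$. Along a subsequence, there are $m$ with $\Lambda_m\le\Lambda+C$ and $u_*\in\cA_m$ such that $u_\eps\rightharpoonup u_*$ in $H^1_\loc(\overline\Om\setminus\Sigma)$ and
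\[
\liminf\big(E_\eps(u_\eps)-\Lambda_m\big)\ge\cW(u_*)+\sum_jQ_j .
\]
If $\kappa=\infty$, or if $\kappa>0$ and $\alpha<\frac\pi2$, then $m=0$.
\end{proposition}

\begin{proof}
For fixed $\eps$ the energy is continuous on $H^1$, so we may assume that $u_\eps$ is smooth. Apply Proposition~\ref{structure}, and assume $x_{j,\eps}\to x_j$. Write $B^j_r=B_r(x_{j,\eps})$. If $\kappa>0$ and $\alpha<\frac\pi2$, then $\Lambda_m-\Lambda_0\to\infty$ for every $m\ge1$, so $m=0$.

\medskip\noindent\emph{Step 1: Compactness.}
Integrating \eqref{circ} over the radii in (iii) gives, for $\eta_j\le r<R\le\sigma_0$,
\begin{equation}\label{annulus}
(\cG+\tfrac12\cP)(B^j_R\setminus B^j_r)\ge\lambda_j\ln\frac Rr-C\big(\sqrt{\eta_j/r}+R\big).
\end{equation}
Subtract these bounds from $E_\eps(u_\eps)\le\Lambda_m+C$. For fixed $\sigma<\sigma_0$, fixed $L\ge1$ and small $\eps$, we obtain
\begin{gather}
E_\eps\Big(u_\eps;\overline\Om\setminus\bigcup_jB^j_\sigma\Big)\le\sum_j\lambda_j|\ln\sigma|+C,\label{outer}\\
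E_\eps(u_\eps;B^j_{L\eta_j})\le\lambda_j\ln L+C,\qquad E_\eps(u_\eps;B^j_{L^2\eta_j}\setminus B^j_{L\eta_j})\le\lambda_j\ln L+C .\label{inner}
\end{gather}
Hence, along a subsequence, $u_\eps\rightharpoonup u_*$ away from $\Sigma=\{x_j\}$, with $|u_*|=1$ in $\Om$ and $u_*\bar g\in Z$ on $\Gamma$. Also the blow-ups $v_{j,\eps}(\xi)=u_\eps^{x_{j,\eps}}(\eta_j\xi)$ converge weakly in $H^1_\loc$ to maps $v_j$, and
\begin{equation}\label{lsc}
\liminf E_\eps(u_\eps;B^j_{L\eta_j})\ge\cE(v_j;\BB_L).
\end{equation}

We may assume that the measures of the exceptional sets in (iii) are summable. For almost every $r$, a further subsequence converges uniformly on the circle or arc of radius $r$. So $u_*$ has the same index there as $u_\eps$. An $H^{1/2}$ function with values in a discrete set is locally constant. It follows that $u_*^{x_j}=e^{i(\Theta_j+\psi_j)}$, with $\psi_j$ as in \eqref{local}. By \eqref{outer} and \eqref{local}, $\nabla\psi_j\in L^2$. Thus $u_*\in\cA_m$.

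\medskip\noindent\emph{Step 2: The cores.}
Fix $j$ and drop it from the notation. In this step $o(1)$ refers to $\eps\to0$ followed by $L\to\infty$.

By \eqref{inner}, there is $L_\eps\in[L,L^2]$ such that the radius $L_\eps\eta$ is not exceptional in (iii), and $\fg+\fp\le\lambda+o(1)$ on that circle. Comparison with \eqref{circ} gives $\fp=o(1)$ and $\fg=\lambda+o(1)$.

On $|\xi|=L_\eps$, write $v_\eps=\rho(\theta)e^{i(\Theta+\psi(\theta))}$. By \eqref{modulus}, $\rho=1+o(1)$. For a boojum, $\psi=o(1)$ at both endpoints. For a vortex, $\psi$ is periodic, and we normalize $\psi(0)=0$ by a constant rotation. In both cases
\[
\tfrac12\int(\Theta'+\psi')^2\,d\theta\le\lambda+o(1),\qquad \int\Theta'\psi'\,d\theta=o(1).
\]
Therefore $\psi$ and $\rho-1$ are $o(1)$ in $H^1(d\theta)$.

Let $\eps\to0$ along a subsequence on which $L_\eps\to L'$. These traces converge uniformly, and weakly in $H^1$, to the trace of $v$ on $|\xi|=L'$. The limit inherits the above bounds. It also inherits the smallness of the two potential terms in $\fp$, now with the coefficients of $\cE$. Extend $v$ from $\BB_{L'}$ to $\BB_{2L'}$ by
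\[
\tilde v=\big(1+\chi(\rho-1)\big)e^{i(\Theta+\chi\psi)},\qquad \chi=2-|\xi|/L' .
\]
On the added annulus, the Dirichlet energy of $\tilde v$ is $\lambda\ln2+o(1)$. Its potential terms are $o(1)$, because both potentials are comparable to the squared distance to their wells.

We have found radii $L_i\to\infty$, and competitors $\tilde v_i$ for \eqref{core} on $\BB_{2L_i}$, such that
\begin{equation}\label{glue}
\tilde v_i=v\ \text{ on }\BB_{L_i},\qquad \cE(\tilde v_i;\BB_{2L_i}\setminus\BB_{L_i})\to\lambda\ln2 .
\end{equation}
For a vortex, the first equality holds up to a constant rotation. Consequently
\begin{equation}\label{corelb}
\liminf_{i\to\infty}\big(\cE(v;\BB_{L_i})-\lambda\ln L_i\big)\ge Q_j .
\end{equation}

If $\kappa=\infty$, a boojum has no competitor of finite energy. Indeed, its trace on the real axis would be a nonconstant $H^{1/2}$ function with values in $Z$. So in this case $Q_l=Q_h=+\infty$ and $m=0$.

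\medskip\noindent\emph{Step 3: Summation.}
Take radii $L^j\geq 1$, and let $\mathcal N=\bigcup_j(B^j_\sigma\setminus B^j_{L^j\eta_j})$. By \eqref{annulus},
\begin{equation}\label{chain}
\begin{split}
E_\eps(u_\eps)-\Lambda_m\ge{}&\Big[E_\eps\Big(u_\eps;\overline\Om\setminus\bigcup_jB^j_\sigma\Big)-\sum_j\lambda_j|\ln\sigma|\Big]\\
&+\sum_j\Big[E_\eps(u_\eps;B^j_{L^j\eta_j})-\lambda_j\ln L^j\Big]\\
&+\frac12\cP(\mathcal N)-C\Big(\sigma+\sum_j(L^j)^{-1/2}\Big).
\end{split}
\end{equation}
Let $\eps\to0$, using lower semicontinuity and \eqref{lsc}. Then let $\sigma\to0$, and let each $L^j\to\infty$ along its sequence in \eqref{corelb}.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

We first check that the constants are finite. Take $\Upsilon=K\eps^{-1/(2C_\alpha)}$, so that $\Lambda_m=\Lambda+O(1)$ for every $m$. Proposition~\ref{upper} and the bound $\min E_\eps\ge\Lambda-C$ show that none of $w_m$, $Q_v$, $Q$ equals $-\infty$. This covers $\alpha<\frac\pi2$, and $\alpha=\frac\pi2$ with $0<\kappa<\infty$. In the remaining case $\alpha=\frac\pi2$, $\kappa=0$, the value of $Q$ is at least its value at $\kappa=1$.

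\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: The energy.}
Proposition~\ref{upper} gives $E_\eps(u_\eps)\le\min_k\mathsf E_k+o(1)$. In the cases where Proposition~\ref{lower} forces $m=0$, this minimum is $\mathsf E_0$, so only $k=0$ is needed. Along a subsequence of any given subsequence, Proposition~\ref{lower} gives
\[
E_\eps(u_\eps)\ge\mathsf E_m+\cW(u_*)-w_m-o(1).
\]
This proves (a), and the assertions about $m$ and $\cW(u_*)$ in (b). Since $u_*$ minimizes $\cW$, its phase is harmonic. It is therefore continuous up to $\Gamma\setminus\Sigma$.

The left side of \eqref{chain} now converges to $\cW(u_*)+\sum Q_j$. So nothing can be lost in any of the inequalities used there, and we conclude the following.
\begin{itemize}
\item $u_\eps\to u_*$ strongly in $H^1_\loc(\overline\Om\setminus\Sigma)$, and both potential terms tend to zero on compact subsets of $\overline\Om\setminus\Sigma$.
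\item $v_{j,\eps}\to v_j$ strongly in $H^1_\loc$, each term of the energy converges, and $\cE(v_j;\BB_{L_i})-\lambda_j\ln L_i\to Q_j$.
\item $\limsup_\eps\cP(\mathcal N)\to0$ as $\sigma\to0$ and $L^j\to\infty$.
\end{itemize}
If $\kappa=0$, it follows that $\eps^{-2}\int(1-|u_\eps|^2)^2\to0$ on neighborhoods of the boojums as well.

\medskip\noindent\emph{Step 2: Uniform convergence.}
Projection onto $\{|u|\le2\}$ lowers the energy, so $|u_\eps|\le2$. The Euler--Lagrange equations then give $|\Delta u_\eps|\le C\eps^{-2}$ in $\Om$ and $|\partial_\nu u_\eps|\le C\Upsilon$ on $\Gamma$. By elliptic estimates, $u_\eps$ is uniformly H\"older continuous at the scale $\min\{\eps,1/\Upsilon\}$ up to $\Gamma$. It is also uniformly H\"older continuous at the scale $\eps$ at distance at least $c\eps$ from $\Gamma$.

We claim that $|u_\eps|\to1$ in $\Om$ and $W(u_\eps\bar g)\to0$ on $\Gamma$, locally uniformly away from $\Sigma$.

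Suppose $\kappa>0$. The boundary potential tends to zero, so continuity at the scale $1/\Upsilon$ gives the second assertion. The bulk potential gives the first at distance at least $c\eps$ from $\Gamma$. At a point $x$ at distance $o(\eps)$ from $\Gamma$, the values of $u_\eps$ on $\Gamma\cap B_\eps(x)$ are within $o(1)$ of one unimodular constant. A barrier at the scale $\eps$ shows that $u_\eps(x)$ is too.

Suppose $\kappa=0$. Continuity at the scale $\eps$ gives $|u_\eps|\to1$ locally uniformly away from the vortices, which is the first statement of (c). The local phase $\varphi_\eps$ satisfies
\begin{equation}\label{phase}
\operatorname{div}(|u_\eps|^2\nabla\varphi_\eps)=0\ \text{ in }\Om,\qquad |\partial_\nu\varphi_\eps|\le C\Upsilon\ \text{ on }\Gamma .
\end{equation}
By De Giorgi's estimate, $\varphi_\eps$ is uniformly H\"older continuous at the scale $1/\Upsilon$ wherever its Dirichlet integral is bounded at that scale. This yields $W\to0$ as before. It also yields local uniform convergence of the blow-ups at the boojums.

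By the claim and the convergence of traces, $u_\eps\to u_*$ locally uniformly on $\Gamma\setminus\Sigma$. Around any point of $\overline\Om\setminus\Sigma$ there are arbitrarily small circles on which a subsequence converges uniformly. The maximum principle for the equation in \eqref{phase}, which holds for every $\kappa$, bounds the oscillation of $\varphi_\eps$ inside such a circle. Since $u_*$ is continuous, local uniform convergence follows. The interior estimates of \cite{BBH1} upgrade it to smooth convergence in $\Om\setminus\Sigma$. This proves (b).

\medskip\noindent\emph{Step 3: The profiles.}
Let $\kappa=0$, and consider a boojum. Then $v=e^{i\phi}$, and $\phi$ is nonconstant because its energy grows logarithmically. By Step 1, the maps $\tilde v_i$ in \eqref{glue} form a minimizing sequence for \eqref{core}. Hence no compactly supported perturbation lowers the energy of $\phi$. So $\phi$ is a stable solution of \eqref{layer}.

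Write $\tilde v_i=e^{i\phi_i}$ with $\phi_i=\Theta$ on the outer arc. Then $\phi_i=\phi+2\pi k_i$ on $\BB_{L_i}$ for some $k_i\in\ZZ$. Truncating $\phi_i$ to $I=[\Theta(0),\Theta(\pi)]$ gives another competitor, and does not increase the boundary term. Therefore
\[
\int_{\BB_{L_i}\cap\{\phi+2\pi k_i\notin I\}}|\nabla\phi|^2\to0 .
\]
As $\phi$ is nonconstant, the $k_i$ are bounded. We may assume $k_i=0$, and then $\phi$ takes values in $I$.

We now use two results of Cabr\'e and Sol\`a-Morales \cite[Theorems 1.5 and 1.2]{CS}, on harmonic functions in $\R^2_+$ with $\partial_\nu\phi=-G'(\phi)$ and $G$ smooth. First, a bounded stable solution is constant or strictly monotone in $\xi_1$. Second, a monotone solution joining two wells at which $G''>0$ is unique up to translation.

Here $G=\frac12(\cos\phi-\cos\alpha)^2$, and $G''=\sin^2\alpha>0$ at the wells. By the construction of the radii $L_i$, we have $\phi(L_i,0)\to\Theta(0)$ and $\phi(-L_i,0)\to\Theta(\pi)$. This proves (c).
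\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}]
For small $\eps$ we have
\[
\mathsf E_m=\DD(\pi|\ln\eps|+Q_v)+w_m+m\,t(K).
\]
Here $t$ is as stated if $\alpha<\frac\pi2$. If $\alpha=\frac\pi2$, then $\kappa=K$ and $t(K)=\pi\ln\min\{K,1\}+Q(K)-Q_v$, where $Q(K)$ is the value of $Q$ at $\kappa=K$.

Suppose that $t$ is an increasing homeomorphism, and define $K_m$ as in the statement. For $K_{m+1}<K<K_m$, the only minimizer of $k\mapsto w_k+k\,t(K)$ is $m$. For any $K$, every minimizer satisfies $w_k=\hat w_k$. So the theorem follows from Theorem~\ref{main}(b).

It remains to study $t$ when $\alpha=\frac\pi2$. Measuring lengths in units of $\eps$, we find that $t(K)+Q_v$ is the sum, over the two types of boojum, of
\[
\inf_{L,v}\Big\{\int_{\BB_L}\Big(\frac12|\nabla v|^2+\frac14(1-|v|^2)^2\Big)+\frac K2\int_{-L}^LW(v)-\frac\pi2\ln L\Big\}.
\]
Thus $t$ is finite, concave and nondecreasing. Since $Q(K)\le Q(0)$ for $K\le1$, it tends to $-\infty$ as $K\to0$.

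Suppose that $t$ were bounded above, and fix $u\in\cA_\DD$. Proposition~\ref{upper} and a diagonal argument would give maps converging to $u$, with $\eps\Upsilon\to\infty$ and energy at most $\Lambda+C$. By Proposition~\ref{lower} their limit lies in $\cA_0$, a contradiction. So $t$ is unbounded above, and by concavity it is strictly increasing.
\end{proof}

\section{Renormalized Energies}\label{s:ren}

From now on $\Om$ is simply connected. Let $f$ be a conformal map from the unit disc $\mathbb D$ onto $\Om$. By the Kellogg--Warschawski theorem, it extends to a $C^1$ diffeomorphism of the closures. Write
\[
g(f(e^{i\theta}))=e^{i(\DD\theta+H(e^{i\theta}))},
\]
and extend $H$ harmonically. Choose $V$ so that $V+iH$ is holomorphic and $V(0)=0$. Then $V\in H^1\cap C^0(\overline{\mathbb D})$. Conversely, every harmonic function in $C^\infty(\overline{\mathbb D})$ arises as $V$, up to an additive constant, from some $g$ of degree $\DD$. Put
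\[
G(z,w)=\ln|z-w|+\ln|1-\bar wz| .
\]

\begin{proposition}\label{formula}
Among the maps in $\cA_m$ with defects $x_j=f(z_j)$ of given types, the minimum of $\cW$ is $\cF+\frac12\int_{\mathbb D}|\nabla V|^2$, where
\begin{equation}\label{Wformula}
\begin{split}
\cF={}&-\pi\sum_{i\ne j}q_iq_jG(z_i,z_j)-\pi\sum_{\mathrm{vortices}}\ln(1-|z_j|^2)\\
&+\sum_j\Big(\lambda_j\ln|f'(z_j)|-2\pi q_jV(z_j)\Big).
\end{split}
\end{equation}
Every configuration of distinct points with alternating boojums is admissible.
\end{proposition}

\begin{proof}
Define the holomorphic function
\begin{equation}\label{canon}
F(z)=e^{V+iH}\prod_{\mathrm{vortices}}(z-z_j)(1-\bar z_jz)\prod_{\mathrm{boojums}}(1-\bar z_jz)^{2q_j}.
\end{equation}
On the unit circle, $\arg F-\arg(g\circ f)$ is locally constant, and it drops by $2\pi q_j$ at each boojum. So a suitable constant multiple $u_0$ of $(F/|F|)\circ f^{-1}$ satisfies $u_0\bar g\in Z$ and has the required indices. Its energy density in $\mathbb D$ is $\frac12|\nabla(U+V)|^2$, where $U=\sum q_jG(\cdot,z_j)$.

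Away from the poles, $U$ is harmonic and $\partial_\nu U=\DD$ on the circle. The flux of $U$ out of each pole is $2\pi q_j$. Both $U$ and $V$ have mean zero on the circle. Remove discs of radii $\rho_j$ about the $z_j$, and apply Green's formula. Up to $o(1)$,
\begin{align*}
\int\nabla U\cdot\nabla V&=-2\pi\sum_jq_jV(z_j),\\
\frac12\int|\nabla U|^2&=-\sum_j\lambda_j\ln\rho_j-\pi\sum_{i\ne j}q_iq_jG(z_i,z_j)-\pi\sum_{\mathrm{vortices}}\ln(1-|z_j|^2).
\end{align*}
Taking $\rho_j=\sigma/|f'(z_j)|$ shows that $\cW(u_0)$ has the stated value. By \eqref{local}, it follows that $u_0\in\cA_m$.

Any other map with these defects is $u_0e^{i\psi}$ with $\psi\in H^1_0(\Om)$, up to a constant factor when $m=0$. The phase of $u_0$ is harmonic. So $\cW(u_0e^{i\psi})=\cW(u_0)+\frac12\int|\nabla\psi|^2$ when $\psi$ vanishes near $\Sigma$, and by density for all $\psi$.
\end{proof}

The interaction weights $a^2$, $b^2$, $ab$ in \eqref{Wformula} differ from those of the formal computation in \cite[Section 8]{ABG}. Every term of $\cF$ is bounded below, and $\cF\to+\infty$ when two defects collide or a vortex approaches the circle. So $\cF$ has compact sublevel sets, and each $w_m$ is attained.

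\begin{remark}\label{noC1}
Let $\alpha<\frac\pi2$ and $\kappa<\infty$. Suppose that $u_\eps=\rho e^{i\varphi}\to e^{i\varphi_*}$ in $C^1$ near a point of $\Gamma$. Then $\nabla\rho\to0$. Integrate the equation $-\Delta\rho+\rho|\nabla\varphi|^2=\eps^{-2}\rho(1-\rho^2)$ over a disc of radius $\eps$ tangent to $\Gamma$ from inside. This gives $\rho=1+o(\eps)$ somewhere in that disc, and hence on $\Gamma$. The boundary conditions imply
\[
\partial_\nu\rho+\Upsilon\rho(\rho^2-1)=-\rho\cot\big(\arg(u_\eps\bar g)\big)\,\partial_\nu\varphi .
\]
Therefore $\partial_\nu\varphi_*=0$, which means that the modulus of $F$ in \eqref{canon} is locally constant on the circle. This cannot hold on a whole arc ending at a boojum, where $F$ vanishes. Thus $C^1_\loc(\overline\Om\setminus\Sigma)$ convergence fails whenever $m\ge1$.
\end{remark}

\section{Examples at the critical strength}\label{s:ex}

\subsection{Prescribing the thresholds}

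Let $\alpha<\frac\pi2$, so that $a<b$. Since $\sum q_j=\DD$ for every $m$, the differences $w_m-w_{m-1}$ can be computed from $\cF$ alone, and the normalization $V(0)=0$ plays no role in them.

Consider the \emph{sites} $\zeta_j=e^{i\pi j/\DD}$, $j\in\ZZ/2\DD\ZZ$. A \emph{discrete configuration} consists of $\DD-m$ vortices on even sites and $2m$ alternating boojums on sites of either parity, with at most one defect per site. Label the defects by their sites. For $A\in\R^{2\DD}$, let $F_m(A)$ be the minimum over these configurations of
\begin{equation}\label{discrete}
-2\pi\sum_{i\ne j}q_iq_j\ln|\zeta_i-\zeta_j|+\sum_j\lambda_j\ln|f'(\zeta_j)|-\sum_{\mathrm{boojums}}q_jA_j .
\end{equation}

\begin{lemma}\label{pin}
Let $A$ range over a compact set, and let $\tau>0$. There are a constant $c_0$ and data $g_A$ of degree $\DD$ such that, for $1\le m\le\DD$, the difference $w_m-w_{m-1}$ is continuous in $A$ and lies within $\tau$ of $c_0+F_m(A)-F_{m-1}(A)$.
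\end{lemma}

\begin{proof}
The harmonic functions $P_j(z)=\re\frac{\rho}{1+\rho-\bar\zeta_jz}$ satisfy $P_j(\zeta_j)=1$ and $0<P_j\le\min\{1,\rho/|z-\zeta_j|\}$ on $\overline{\mathbb D}$. Take
\[
2\pi V=\mu\re z^\DD+\sum_j\big(B+A_j-\mu\re\zeta_j^\DD\big)P_j ,
\]
with $B$ so large that all the coefficients are positive. We let $\rho\to0$, then $B\to\infty$, and then $\mu\to\infty$.

As $\rho\to0$, the minimum of $\cF$ converges to the minimum of the functional in which $2\pi V$ is replaced by $B+A_j$ at $\zeta_j$, and by $\mu\re z^\DD$ elsewhere. The upper bound follows from pointwise convergence. For the lower bound, minimizers stay in a compact set of configurations, and $\limsup P_j(z_\rho)\le\mathbf 1_{\{\zeta_j\}}(z)$ whenever $z_\rho\to z$.

Now add $mB$ to this functional. If all the boojums are on sites, the result does not depend on $B$. Otherwise it is at least $aB-C(\mu)$. So for large $B$, all the boojums of a minimizer are on sites.

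Each vortex contributes the term $\beta_\mu(z)=-\pi\ln(1-|z|^2)-\mu\re z^\DD$. This function attains its minimum at the points $r_\mu\zeta_{2i}$, where $r_\mu\to1$ as $\mu\to\infty$. Moreover, $\beta_\mu-\min\beta_\mu\to\infty$ uniformly outside any neighborhood of the even sites. The remaining terms extend continuously to configurations of distinct points of $\overline{\mathbb D}$, and they tend to $+\infty$ at collisions. Hence the minimum, after subtracting $(\DD-m)\min\beta_\mu$, converges to $F_m(A)$.

All these minima are Lipschitz in $A$, with a constant independent of $\rho$, $B$ and $\mu$. So each limit is uniform in $A$, and the lemma holds with $c_0=-B-\min\beta_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}(a)]
By \eqref{Wformula}, dilating $\Om$ by a factor $R$ adds $\pi(2C_\alpha-1)\ln R$ to every difference $w_m-w_{m-1}$. So it suffices to prescribe these differences up to a common constant. We may assume $\DD\ge2$.

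\medskip\noindent\emph{Step 1: Spin variables.}
Let $A=A'+B_0\mathbf 1_{\mathrm{even}}$, with $A'$ in a compact set and $B_0$ large. Exactly $m$ even sites are free of vortices. The total charge of the boojums on them is $mb$ if they all carry heavy boojums, and at most $mb-(b-a)$ otherwise. So in a minimizer of \eqref{discrete}, every even site carries a vortex or a heavy boojum, and every odd site is empty or carries a light boojum. We consider only such configurations.

Let $o_j=1$ if $\zeta_j$ carries a boojum, and $o_j=0$ otherwise. Because the boojums alternate, there are spins $S_j\in\{0,1\}$ with
\[
S_j-S_{j-1}=(-1)^jo_j .
\]
For $m=0$ we take $S\equiv0$. The charge at $\zeta_j$ is $\mathbf 1_{\mathrm{even}}(j)-a(S_j-S_{j-1})$.

Put $L_{ij}=-\ln|\zeta_i-\zeta_j|$ for $i\ne j$, and $L_{ii}=0$. Summation by parts gives
\[
\sum_{i,j}L_{ij}(S_i-S_{i-1})(S_j-S_{j-1})=\sum_{\{i,j\}}J_{ij}(S_i-S_j)^2,
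\]
where $J_{ij}=L_{i+1,j}+L_{i,j+1}-L_{ij}-L_{i+1,j+1}$. If $i$ and $j$ are distinct and not adjacent, then
\[
J_{ij}=\ln\frac{|\zeta_i-\zeta_j|\,|\zeta_{i+1}-\zeta_{j+1}|}{|\zeta_{i+1}-\zeta_j|\,|\zeta_i-\zeta_{j+1}|}>0
\]
by Ptolemy's theorem. For adjacent indices, $(S_j-S_{j-1})^2=o_j$.

So \eqref{discrete} equals $2\pi a^2\sum J_{ij}(S_i-S_j)^2$, summed over nonadjacent pairs, plus an affine function of $o$. The linear part of that function can be prescribed freely by the choice of $A'$.

\medskip\noindent\emph{Step 2: The minimizing states.}
Give the even index $2i$ the rank $i$, for $1\le i\le\DD$, and give every odd index the rank $\DD+1$. Let $\epsilon_{ij}$ be the sign of the rank of $j$ minus the rank of $i$. Each difference $S_i-S_j$ is linear in $o$. So for any $y\in\R^\DD$ we can choose $A'$, depending affinely on $y$, such that \eqref{discrete} equals
\[
\text{const}-mbB_0+2\pi a^2\sum_{\text{nonadjacent}}J_{ij}\Big[(S_i-S_j)^2-\epsilon_{ij}(S_i-S_j)\Big]+\sum_{i=1}^\DD y_i\,o_{2i}.
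\]
Each bracket is a nonnegative integer.

Suppose that all the brackets vanish. Then the odd spins are all equal, and $S_{2i}$ is nonincreasing in $i$. If the odd spins were equal to $1$, then $S_{2i}\ge S_{2i-1}$ would give $S\equiv1$, which we have excluded. So the odd spins vanish, and the heavy boojums occupy exactly $\zeta_2,\dots,\zeta_{2m}$. Conversely, all the brackets vanish for this state. In any other state the bracket sum, with its prefactor, is at least $J_0=2\pi a^2\min J_{ij}>0$, the minimum being over nonadjacent pairs.

Put $y^0_m=-t(K_m)$, a nondecreasing sequence, and let $\tau=J_0/(8\DD)$. If $|y-y^0|_\infty\le2\tau$, then any sum of $m$ distinct entries of $y$ is at least $y_1+\dots+y_m-J_0/2$. So the state just described is the minimizer, and
\begin{equation}\label{increments}
F_m(A)-F_{m-1}(A)=y_m-bB_0 .
\end{equation}

\medskip\noindent\emph{Step 3: Exact values.}
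Define $y^*$ through its partial sums. The $m$th partial sum exceeds that of $y^0$ by $\tau$ if $m<\DD$ and $K_m=K_{m+1}$, and equals it otherwise. Then $|y^*-y^0|_\infty\le\tau$.

Apply Lemma~\ref{pin} as $y$ ranges over the cube $|y-y^*|_\infty\le\tau$. By \eqref{increments}, the continuous map
\[
Y_m(y)=w_m-w_{m-1}-c_0+bB_0
\]
satisfies $|Y(y)-y|_\infty\le\tau$. Thus $y\mapsto y^*+y-Y(y)$ maps the cube into itself. By Brouwer's theorem, $Y(y)=y^*$ for some $y$.

After a dilation, we have $w_m-w_{m-1}=y^*_m$ for all $m$. Then $\hat w_m-\hat w_{m-1}=-t(K_m)$, and $w_m>\hat w_m$ whenever $K_m=K_{m+1}$. This proves the first assertion.

Undoing the dilation multiplies all the thresholds by a common factor. The values of $m$ that occur are still those with $K_m>K_{m+1}$, which proves the second assertion.
\end{proof}

\subsection{The disc}

\begin{proof}[Proof of Theorem~\ref{examples}(b)]
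Here $f(z)=z$ and $V=0$. For boojums at angles $\theta_1<\dots<\theta_{2\DD}<\theta_1+2\pi$ and no vortices,
\[
\cF=-4\pi\sum_{i<j}q_iq_j\ln\Big(2\sin\frac{\theta_j-\theta_i}2\Big).
\]
This is strictly convex modulo rotations. The regular polygon with alternating charges is symmetric about the diameter through each vertex, so it is a critical point. Hence it is the only minimizer up to rotation.

Now let $\DD=2$. The square gives $w_2=-4\pi(a^2+b^2+2ab)\ln2=-4\pi\ln2$.

For two vortices, put $d=|z_1-z_2|$ and $p=(1-|z_1|^2)(1-|z_2|^2)$. Then $\cF=-\pi\ln\big(d^2p(p+d^2)\big)$. We have $p\le(1-d^2/4)^2$, with equality when $z_1=-z_2$. Optimizing in $d$ gives
\[
w_0=-2\pi\ln\big(2r(1-r^4)\big),\qquad r=5^{-1/4}.
\]

To estimate $w_1$, let $S=1+ab$, and define three acute angles by
\[
\tan\beta_1=\sqrt S/a,\qquad\tan\beta_2=\sqrt S/b,\qquad\tan\beta_3=\sqrt S .
\]
The sum of these tangents equals their product, so $\beta_1+\beta_2+\beta_3=\pi$. Also
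\[
\sin^2\beta_1=\frac S{1+a},\qquad\sin^2\beta_2=\frac S{1+b},\qquad\sin^2\beta_3=\frac S{(1+a)(1+b)} .
\]
Place the vortex at $r$, the heavy boojum at $e^{2i\beta_1}$ and the light one at $e^{-2i\beta_2}$. The boojums are at distance $2\sin\beta_3$ from each other, and $|r-e^{\pm2i\beta}|\ge(1+r)\sin\beta$. Hence
\[
w_1\le-\pi\ln\big((1-r^2)(1+r)^4\big)-2\pi\Psi,
\]
where
\begin{align*}
\Psi&=b\ln\sin^2\beta_1+a\ln\sin^2\beta_2+ab\ln(4\sin^2\beta_3)\\
&=ab\big[\chi(ab)+\chi(1)-\chi(a)-\chi(b)\big],\qquad\chi(x)=\Big(1+\frac1x\Big)\ln(1+x).
\end{align*}
The function $x\chi'(x)=1-\ln(1+x)/x$ is strictly increasing. So $s\mapsto\chi(e^s)$ is strictly convex, and $\Psi>0$. Finally, $(1+r)^4-8r(1+r^2)=(1-r)^4$, and therefore
\[
w_0+w_2-2w_1\ge2\pi\ln\frac{(1+r)^4}{8r(1+r^2)}+4\pi\Psi>0 .
\]
By Theorem~\ref{critical}, $K_2<K_1$.
\end{proof}

\end{document}
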